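# The minimum distance and the dual distance of the Ding–Li–Xia codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Li and Xia introduced $q$-ary cyclic codes $\mho(q,m,h)$ generalising the punctured binary Reed–Muller codes, and proved that $(q^{h+1}-1)/(q-1)\le d\le 2q^h-1$. We prove that the lower bound is always exact. More generally, we find the distance of a family interpolating between these codes and the classical generalised Reed–Muller codes. For prime $q$ we classify the $0/1$ words of minimum weight. We also determine the dual distance asymptotically for all fixed $q$ and $h$, and exactly when $q$ is even and $m$ exceeds an explicit bound.

## 1. Introduction

Let $q=p^s$ with $p$ prime, $F=\mathbb F_{q^m}$, $n=q^m-1$ and $\theta_r=(q^r-1)/(q-1)$. For $a=\sum a_iq^i$ written in base $q$, let $\operatorname{wt}(a)$ be the number of nonzero digits. For $1\le h\le m-1$, the code of [1] is
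$$\mho(q,m,h)=\Big\{c:F^*\to\mathbb F_q\ :\ \sum_x c(x)x^a=0\ \text{ whenever } 1\le a<n,\ \operatorname{wt}(a)\le h\Big\}.$$
Write $d$ for its minimum distance and $d^\perp$ for that of its dual.

### Previous results

The main theorem of Ding, Li and Xia [1, Theorem 3] gives the dimension of this code and the bounds
$$\theta_{h+1}\le d\le 2q^h-1.$$
Their Open Problem 1 asks whether $d=\theta_{h+1}$. To my knowledge, this was known in the following cases:

- $q=2$, which is classical;
- $(h+1)\mid m$, by Hu and Feng [2], who also lowered the upper bound when $n$ has a suitable divisor;
- $h=1$, where the code is the BCH code of designed distance $q+1$ (see [3] and [5, §1.3]).

Recent work [3, 4, 5] determines the distances of many other BCH codes. In general, however, $\mho(q,m,h)$ is a proper subcode of the BCH code of designed distance $\theta_{h+1}$.

For the dual, [1] proves $d^\perp\ge q^{m-h}+q-2$, and Open Problem 2 asks for $d^\perp$. When $h\in\{1,m-1\}$, bounds for dual BCH codes apply, such as Weil's bound and those of [6]. For $q>2$ and fixed $h\ge2$, I know of no earlier determination of $d^\perp$, even asymptotically.

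### New results

For $k\mid q-1$, put $\operatorname{wt}_k(a)=\sum_i\min(a_i,k)$. Define $C_k(q,m,h)$ as above, with $\operatorname{wt}_k$ in place of $\operatorname{wt}$. Then $C_1=\mho$, while $C_{q-1}$ is a punctured generalised Reed–Muller code, whose distance is classical [7].

**Theorem 1.** *Let $k\mid q-1$ and $1\le h<km$. Write $h+1=rk+j$ with $0\le j<k$. Then $C_k(q,m,h)$ has minimum distance $k\theta_r+jq^r$. In particular, for every $q$ and all $1\le h\le m-1$,*
$$d(\mho(q,m,h))=\frac{q^{h+1}-1}{q-1}.$$

The next theorem extends the description of binary Reed–Muller codes by flats.

**Theorem 2.** *Let $q=p$ be prime.*

*(a) The $0/1$ words of minimum weight in $\mho(p,m,h)$ are exactly the indicator functions of the sets*
$$S=\{\gamma u^{p-1}:u\in V\setminus\{0\}\},$$
*where $\gamma\in F^*$ and $V\subseteq F$ is an $\mathbb F_p$-subspace of dimension $h+1$. Their number is $p-1$ times the Gaussian binomial coefficient $\binom{m}{h+1}_p$.*

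*(b) The translates of the words $1_S-1_{\{0\}}$ span the extended code.*

Write $h=u(p-1)+v$ with $0\le v<p-1$, and put $\delta_p(h)=(p-v)p^{-u-1}$. This is the relative distance of the $p$-ary Reed–Muller code of order $h$. Also put
$$\varepsilon=\exp\Big(-\frac{m}{3h^2}\Big(\frac2q\Big)^h\Big).$$

**Theorem 3.** *The dual distance of $\mho(q,m,h)$ satisfies the following.*

*(a) For all parameters, $(1-\varepsilon)2^{-h}q^m\le d^\perp\le\delta_p(h)q^m$.*

*(b) For fixed $q$ and $h$, $\ \lim_{m\to\infty}d^\perp/q^m=\delta_p(h)$.*

*(c) If $q$ is even and $m\ge 6h^2(q/2)^h$, then $d^\perp=q^m/2^h$. The dual words of this weight are exactly the nonzero multiples of the indicators of the affine $\mathbb F_2$-subspaces of codimension $h$ that avoid $0$.*

Thus the relative bound $q^{-h}$ of [1] is replaced by the sharp constant, which depends on $q$ only through its characteristic. The exact value of $d^\perp$ for odd $q$, or for small $m$, remains open.

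## 2. Proof of Theorem 1

Put $\Delta=k\theta_r+jq^r$. Its digits, starting from the lowest, are $k,\dots,k,j$, so $\operatorname{wt}_k(\Delta)=h+1$.

**Lower bound.** Let $a<\Delta$, and consider the highest position at which their digits differ. There $a$ contributes less to $\operatorname{wt}_k$ than $\Delta$ does. At each lower position $\Delta$ contributes the maximum, $k$. Hence
$$a<\Delta\ \Longrightarrow\ \operatorname{wt}_k(a)\le h.\tag{1}$$
The BCH bound shows that the distance is at least $\Delta$.

**Upper bound.** Let $e=(q-1)/k$. We take a word of the kind used for non-primitive Reed–Muller codes of length $n/e$ (see [7, 8]) and place it on the subgroup of $e$-th powers. It will lie in $C_k$ because of the following digit inequality:
$$\text{for }0\le b\le q-1,\text{ the base-}q\text{ digit sum of }eb\text{ is at most }e\min(b,k).\tag{2}$$
To prove (2) for $b>0$, write $b=\alpha k+\beta$ with $1\le\beta\le k$ and $0\le\alpha<e$. Then $eb=\alpha q+(e\beta-\alpha)$ has digit sum $e\beta\le e\min(b,k)$.

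Let $G\le\mathbb F_q^*$ have order $e$, and let $E$ be the union of $\{0\}$ and $j$ cosets of $G$. For $y\in E$ put
$$\phi(y)=\prod_{y'\in E\setminus\{y\}}(y-y')^{-1}.$$
Since $|E|=ej+1$, Lagrange interpolation gives $\sum_{y\in E}\phi(y)y^i=0$ for $0\le i<ej$. Also $\phi(\zeta y)=\zeta^{-ej}\phi(y)=\phi(y)$ for $\zeta\in G$.

Choose $v_1,\dots,v_r\in F$ independent over $\mathbb F_q$. If $j>0$, then $r<m$, and we choose $v_0$ outside their span. If $j=0$, take $v_0=0$. The set
$$Z=\{yv_0+u_1v_1+\dots+u_rv_r:\ y\in E,\ u_i\in\mathbb F_q\}$$
is $G$-invariant. Define $c(z^e)=\phi(y)$ for each nonzero $z=yv_0+\sum u_iv_i$ in $Z$, and $c=0$ elsewhere. This is well defined, and its weight is
$$\frac{(ej+1)q^r-1}{e}=\Delta.$$

Let $a\ge1$ with $\operatorname{wt}_k(a)\le h$. Then
$$e\sum_xc(x)x^a=\sum_{y,u_1,\dots,u_r}\phi(y)\Big(yv_0+\sum u_iv_i\Big)^{ea}.$$
Each $z^{q^i}$ is a linear form in $(y,u_1,\dots,u_r)$. By (2), the function $z^{ea}=\prod_i(z^{ea_i})^{q^i}$ is therefore given by a polynomial of degree at most $eh<r(q-1)+ej$.

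In each monomial of this polynomial, either some $u_i$ has exponent less than $q-1$, or $y$ has exponent less than $ej$. In both cases the monomial contributes zero to the sum. Since $p\nmid e$, we get $c\in C_k(q,m,h)$. ∎

By (1), it follows that the primitive narrow-sense BCH code of designed distance $\Delta$ also has distance exactly $\Delta$. The extension of $C_k$ has distance $\Delta+1$, because the BCH bound forbids a word of weight $\Delta$ with coordinate sum zero.

## 3. Proof of Theorem 2

Here $q=p$, so $\theta_r=1+p\theta_{r-1}$. By (1), $a<\theta_r$ implies $\operatorname{wt}(a)<r$.

Say that $y\in F[[t]]$ has property $(\ast_r)$ if
$$[t^a]\,y^i=0\quad\text{whenever }1\le i\le p-1,\quad a<p\theta_r,\quad\operatorname{wt}(a)<r.$$
Call $\sigma\in F[t]$ *$r$-admissible* if $\sigma(0)=1$, $\deg\sigma\le\theta_r$, and $y=t^{\theta_r}/\sigma$ has $(\ast_r)$.

We use the following descent. Suppose that $r\ge2$ and
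$$\sigma=\sigma_1^p-\lambda t^{\theta_r},\qquad \sigma_1(0)=1,\quad\deg\sigma_1\le\theta_{r-1}.\tag{3}$$
Put $y=t^{\theta_r}/\sigma$, $y_1=t^{\theta_{r-1}}/\sigma_1$ and $Y=ty_1^p$. Then
$$y=Y/(1-\lambda Y),\qquad Y=y/(1+\lambda y).\tag{4}$$
For $1\le i\le p-1$ we have $[t^{i+pa}]Y^i=([t^a]y_1^i)^p$ and $\operatorname{wt}(i+pa)=1+\operatorname{wt}(a)$. Consequently,
$$Y\text{ has }(\ast_r)\ \Longrightarrow\ \sigma_1\text{ is }(r-1)\text{-admissible}.\tag{5}$$

**Lemma 4.** *Every exponent of an $r$-admissible polynomial has the form $\theta_r-\theta_i$ with $0\le i\le r$.*

*Proof.* This is clear for $r=1$. Let $r\ge2$. Suppose that $\sigma$ has an exponent $b<\theta_r$ prime to $p$, and take the least one. Choose $1\le i\le p-1$ with $i+b\equiv0\pmod p$, and put $a=i\theta_r+b$. Then $p\mid a$ and $a<p\theta_r$. By minimality of $b$,
$$[t^a]y^i=[t^b]\sigma^{-i}=-i[t^b]\sigma\ne0.$$
If $i\le p-2$, then $a<p^r$, so $p\mid a$ gives $\operatorname{wt}(a)<r$. If $i=p-1$, then $a=p^r+(b-1)$ with $(b-1)/p<\theta_{r-1}$, so $\operatorname{wt}(a)\le1+(r-2)$. Both cases contradict $(\ast_r)$.

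Hence $\sigma$ has the form (3). By (4), each $Y^i$ is a linear combination of $y,\dots,y^{p-1}$ modulo $t^{p\theta_r}$. So $Y$ has $(\ast_r)$. Now apply (5), induction, and the identity $p(\theta_{r-1}-\theta_i)=\theta_r-\theta_{i+1}$. ∎

**Part (a).** Put $r=h+1$. The stated sets give minimum-weight words, by Section 2 and cyclicity.

Conversely, suppose that $1_S$ is a codeword with $|S|=\theta_r$. Put $\pi_a=\sum_{x\in S}x^a$. Then $\pi_a=0$ whenever $1\le a<p\theta_r$ and $\operatorname{wt}(a)<r$. For $a<p^m$ this is the definition of the code. Otherwise $m=r$, and $\pi_a=\pi_{a-n}$ with $1\le a-n<\theta_r$.

Let $\sigma=\prod_{x\in S}(1-xt)$. In Newton's identity
$$-t\sigma'=\sigma\sum_{a\ge1}\pi_at^a,$$
the left side has degree exactly $\theta_r$, and the right side is divisible by $t^{\theta_r}$. Both therefore equal $\lambda t^{\theta_r}$ with $\lambda\ne0$. Thus (3) holds, and
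$$\sum_{a\ge1}\pi_at^a=\lambda y\equiv\sum_{i=1}^{p-1}\lambda^iY^i\pmod{t^{p\theta_r}}.$$
All exponents of $Y^i$ are congruent to $i$ modulo $p$, so the summands cannot cancel. Hence $Y$ has $(\ast_r)$. By (5) and Lemma 4,
$$\prod_{x\in S}(X-x)=\sum_{i=0}^r\beta_iX^{\theta_i},\qquad\beta_0\beta_r\ne0.$$

The roots of the separable additive polynomial $\sum\beta_iU^{p^i}$ form an $r$-dimensional $\mathbb F_p$-space $V'\subset\overline F$, and $S=\{u^{p-1}:0\ne u\in V'\}$. For such $u$ we have $u^{p^m-1}=(u^{p-1})^{\theta_m}\in\mathbb F_p^*$. So every nonzero vector of $V'$ is an eigenvector of $u\mapsto u^{p^m}$, and this map is scalar on $V'$. For any nonzero $u_0\in V'$ it follows that $V=u_0^{-1}V'\subseteq F$. Take $\gamma=u_0^{p-1}$.

Each $S$ lies in one of the $p-1$ cosets of the group of $(p-1)$-th powers. Once a representative $\gamma$ of that coset is fixed, $S$ and $V$ determine each other. This gives the count.

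**Part (b).** The extended code consists of the functions $F\to\mathbb F_p$ orthogonal to
$$\mathcal A=\operatorname{span}_F\{X^a:0\le a\le n,\ \operatorname{wt}(a)\le h\}.$$
By Lucas' theorem, $\mathcal A$ is translation invariant. Let $\mathcal B\supseteq\mathcal A$ be the space of polynomials of degree at most $n$ orthogonal to all the stated translates. It suffices to show $\mathcal B=\mathcal A$.

The space $\mathcal B$ contains $1$ and is invariant under $X\mapsto\gamma X$, so it is spanned by monomials. It is also translation invariant. If $\mathcal B\ne\mathcal A$, Lucas' theorem therefore gives $X^b\in\mathcal B$ with $b=p^{i_1}+\dots+p^{i_r}$ and distinct $i_l<m$.

By independence of characters, there are $v_1,\dots,v_r\in F$ for which the linear forms $\ell_l(y)=\sum_jv_j^{p^{i_l}}y_j$ are independent. Take $V=\langle v_1,\dots,v_r\rangle$ and $\gamma=1$. Then
$$\sum_{x\in S}x^b=-\sum_{y\in\mathbb F_p^r}\prod_l\ell_l(y)^{p-1}=\pm\,[y_1^{p-1}\cdots y_r^{p-1}]\prod_l\ell_l^{p-1}.$$
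This coefficient is nonzero, because $\prod\ell_l^{p-1}$ does not lie in the ideal $(\ell_1^p,\dots,\ell_r^p)=(y_1^p,\dots,y_r^p)$. This contradicts $X^b\in\mathcal B$. ∎

The restriction to $0/1$ words in (a) is needed. The weight enumerator in [1] shows that $\mho(3,3,2)$ has $810\cdot14/27=420$ words of weight $13$, and only four of them are $0/1$ words.

## 4. Normalised rank

The weight of a function is the rank of multiplication by that function. We bound such ranks by degeneration, refining the usual footprint bound.

For an operator $g$ on a finite-dimensional space $N$ over a field $\Bbbk$, put $\rho(g;N)=\operatorname{rank}(g)/\dim N$. We omit $N$ when $g$ is an element of an algebra acting on that algebra. We use three elementary facts.

**(R1) Filtrations.** If a module $N$ has a filtration with factors $N_i$, then
$$\rho(g;N)\ge\mathbb E\,\rho(g;N_i),$$
where the *random factor* $N_i$ has probability $\dim N_i/\dim N$. This holds because $g$ is block triangular.

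Filtrations of several modules give a filtration of their tensor product, whose random factor is the tensor product of independent random factors. A module on which commuting variables act nilpotently has a filtration by *trivial* modules, meaning one-dimensional modules on which the variables act as zero. In particular, setting variables to zero in $\Bbbk[z]/(z_i^e)$ cannot increase $\rho$.

**(R2) Leading parts.** Give real weights to a basis of $N$. Suppose that $g=g_0+g_1$, where the nonzero matrix entries of $g_0$ raise weight by exactly $D$, and those of $g_1$ raise it by less than $D$. Then $\rho(g;N)\ge\rho(g_0;N)$. Indeed, comparing total weights shows that each nonzero minor of $g_0$ equals the corresponding minor of $g$.

**(R3) Footprint bound.** Let $0\ne g\in\Bbbk[z]/(z_i^e)$ have degree at most $r$. Generic weights in (R2) give $\rho(g)\ge\prod(1-b_i/e)$ for some monomial $\prod z_i^{b_i}$ of $g$. This product is at least $2^{-r}$ if $e=2$, and at least $\delta_p(r)$ if $e=p$.

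A *multilinear form* will mean a homogeneous element $P$ of $\Bbbk[w]/(w_b^2)$. For a set $Z$ of indices, $P_Z$ is obtained by setting $w_b=0$ for $b\notin Z$.

**Lemma 5.** *Let $g\in\Bbbk[z]/(z_i^e)$. Let $\mu_1,\dots,\mu_N$ be nonzero nonconstant monomials with disjoint supports $B_1,\dots,B_N$, called blocks. Suppose that every monomial of $g$ supported in $\bigcup B_b$ meets at most $r$ blocks. Put*
$$P=\sum_{|J|=r}\Big(\text{coefficient of }\prod_{b\in J}\mu_b\text{ in }g\Big)\prod_{b\in J}w_b.$$
*Then $\rho(g)\ge\mathbb E\,\rho(P_Z)$, where $Z$ contains each $b$ independently with probability $2/e^{|B_b|}$.*

*Proof.* Set the variables outside the blocks to zero. The algebra of block $b$ has dimension $e^{|B_b|}$. It has a quotient $R_b$ whose basis consists of the divisors of $\mu_b$. Filter the kernel by trivial modules and apply (R1). Each block algebra is thereby replaced by $R_b$ or by a trivial module.

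Give the variables of $B_b$ weight $1/\deg\mu_b$. A monomial of $g$ that still acts nontrivially has weight at most $r$, with equality exactly when it is a product of $r$ of the $\mu_b$. By (R2), we may replace $g$ by $P(\mu_1,\dots,\mu_N)$.

Let $w_b$ act on $R_b$ as $\mu_b$. Then $R_b$ is the direct sum of $\langle1,\mu_b\rangle\cong\Bbbk[w_b]/(w_b^2)$ and trivial modules. Apply (R1) again. The two-dimensional factor has total probability $2/e^{|B_b|}$. ∎

The next result is proved in Section 6. It is needed only for Theorem 3(b) with $p$ odd.

**Proposition 6.** *For every prime $p$, integer $r\ge1$ and $\eta>0$, there is a $K_0$ with the following property. Over any field of characteristic $p$, a multilinear form $P$ of degree $r$ containing $K_0$ monomials with pairwise disjoint supports satisfies $\rho(P)\ge\delta_p(r)-\eta$.*

The hypothesis of many disjoint monomials is familiar from the anticoncentration theorem of Razborov and Viola.

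## 5. Proof of Theorem 3

By the standard trace description of cyclic codes, the dual words are the $\mathbb F_q$-valued functions
$$f=\sum_{1\le a<n,\ \operatorname{wt}(a)\le h}\lambda_aX^a,\qquad\lambda_a\in F.$$
They vanish at $0$, so we may count their supports in $F$.

Put $M=sm$ and $z_i=X^{p^i}$ for $i\in\mathbb Z_M$. The algebra of functions $F\to F$ is $F[z]/(z_i^p-z_{i+1})$. It has the basis $\prod z_i^{b_i}$ with $0\le b_i<p$. *Degree* will mean degree in the $z_i$, which agrees with algebraic degree over $\mathbb F_p$.

**Upper bound.** Every $\mathbb F_p$-valued function of degree at most $h$ that vanishes at $0$ is a dual word. Translate a minimum-weight word of the $p$-ary Reed–Muller code of order $h$ so that it vanishes at $0$. This gives $d^\perp\le\delta_p(h)q^m$.

**Windows and clusters.** The *windows* are the sets $\{si,\dots,si+s-1\}\subseteq\mathbb Z_M$ for $i\in\mathbb Z_m$. Viewed as a monomial in the $z_i$, $X^a$ has support meeting exactly $\operatorname{wt}(a)$ windows.

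Join two indices in the support of a monomial if their cyclic distance is less than $s$. Call the connected components *clusters*. Different clusters never meet the same window. The number of clusters is invariant under the shift $z_i\mapsto z_{i+1}$.

**The main estimate.** Let $f$ be a dual word, and let $f_1=\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}(\beta f)$ be nonzero, where $\beta\in\mathbb F_q$. Every nonzero $f$ has such an $f_1$, and $\operatorname{supp}f_1\subseteq\operatorname{supp}f$. Each monomial of $f_1$ has a shift meeting at most $h$ windows. Since $f_1^p=f_1$, its set of monomials is shift invariant.

Let $g$ be the top-degree part of $f_1$, viewed in $F[z]/(z_i^p)$. The relations $z_i^p=z_{i+1}$ lower degree, so (R2) gives
$$|\operatorname{supp}f_1|/q^m=\rho(f_1)\ge\rho(g).$$

Let $r$ be the largest number of clusters of a monomial of $g$, so that $1\le r\le h$. Choose a monomial $\mu$ of $g$ with $r$ clusters. After a shift, the windows it meets form a set $A\subseteq\mathbb Z_m$ with $|A|\le h$.

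The set $A-A+\{0,\pm1\}$ has at most $3h^2$ elements. So we can greedily choose $K=\lceil m/(3h^2)\rceil$ elements $t_i\in\mathbb Z_m$ whose pairwise differences avoid it. The shifts of $\mu$ by $st_1,\dots,st_K$ occur in $g$, and their $Kr$ clusters are at pairwise distance at least $s$.

Use these clusters as blocks in Lemma 5, with the corresponding factors of the shifted monomials as the $\mu_b$. The hypothesis holds because no monomial of $g$ has more than $r$ clusters. We obtain a multilinear form $P$ of degree $r$ with
$$|\operatorname{supp}f_1|/q^m\ge\mathbb E\,\rho(P_Z).\tag{6}$$
This form contains $K$ disjoint monomials. They survive in $P_Z$ independently, each with probability
$$2^rp^{-|\operatorname{supp}\mu|}\ge2^rq^{-h}.$$
If at least one survives, then $\rho(P_Z)\ge2^{-r}$ by (R3). Hence
$$\frac{|\operatorname{supp}f_1|}{q^m}\ge2^{-r}\big(1-(1-2^rq^{-h})^K\big)\ge2^{-r}\big(1-\varepsilon^{2^{r-h}}\big).\tag{7}$$
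The last expression decreases with $r$, because $(1-\varepsilon^x)/x$ decreases with $x$.

**Part (a).** This follows from (7) and $r\le h$.

**Part (b).** Fix $\eta>0$, and choose $K_0$ valid in Proposition 6 for all $r\le h$. As $m\to\infty$, the probability that at least $K_0$ of the $K$ monomials survive tends to $1$, uniformly in $f$. By (6), $\liminf d^\perp/q^m\ge\delta_p(h)-\eta$. Together with the upper bound, this proves (b).

**Part (c).** Now $p=2$ and $\varepsilon\le\exp(-2)<1/4$. Let $f\ne0$ be a dual word of weight at most $2^{-h}q^m$.

Suppose that the functions $\operatorname{Tr}(\beta f)$ include two distinct nonzero ones, $f_1$ and $f_2$. The supports of $f_1$, $f_2$ and $f_1+f_2$ lie in $\operatorname{supp}f$ and cover each point at most twice. By (7),
$$|\operatorname{supp}f|\ge\tfrac32(1-\varepsilon)2^{-h}q^m>2^{-h}q^m,$$
a contradiction. So after scaling, $f$ is $\mathbb F_2$-valued, and we may take $f_1=f$. Every shift of every monomial of $f$ now meets at most $h$ windows.

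Suppose that $\deg f>h$. If a top-degree monomial had $h$ clusters, one cluster would contain indices $i$ and $i+i'$ with $0<i'<s$. Shifting $i+i'$ to $0$ makes this cluster meet two windows. The shifted monomial would then meet at least $h+1$ windows, which is impossible. So $r\le h-1$, and (7) gives
$$|\operatorname{supp}f|\ge2^{1-h}(1-\sqrt\varepsilon)q^m>2^{-h}q^m,$$
again a contradiction.

Thus $f$ lies in the binary Reed–Muller code of order $h$. That code has distance $2^{-h}q^m$, attained exactly by the indicators of affine subspaces of codimension $h$ [9, Ch. 13]. Such an indicator is a dual word exactly when it vanishes at $0$. ∎

## 6. Proof of Proposition 6

We first treat forms whose coefficients depend only on the order of their indices. We then reduce the general case to this one.

### 6.1 Order-invariant forms

Let $U$ be a finite-dimensional space over a field $\Bbbk$ of characteristic $p$. Let $A=\Bbbk\oplus U$ be the algebra with $U^2=0$. For $x\in U^{\otimes i}$ define
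$$x^{[L]}=\sum_{1\le b_1<\dots<b_i\le L}x_{b_1,\dots,b_i}\in A^{\otimes L},$$
where $x_{b_1,\dots,b_i}$ has $x$ in the indicated positions and $1$ elsewhere.

**Lemma 7.** *If $l\ge1$ and $0\ne\tau\in U^{\otimes l}$, then $\sup_L\rho(\tau^{[L]})\ge\delta_p(l)$.*

The proof uses two classical ideas: the structure of Hopf algebras of height one, and the fact that high tensor powers of a faithful module are almost free.

*Proof.* Give $\mathrm{Sh}=\bigoplus_iU^{\otimes i}$ the shuffle product and the deconcatenation coproduct $\Delta$. It is a commutative connected graded Hopf algebra. The map $x\mapsto x^{[L]}$ is an algebra homomorphism, injective in degrees at most $L$. If $\Delta x=\sum x'\otimes x''$, then
$$x^{[L+L']}=\sum x'^{[L]}\otimes x''^{[L']}.\tag{8}$$
Elements of positive degree have $p$-th power zero in every $A^{\otimes L}$, and hence in $\mathrm{Sh}$. So the subalgebra $H$ generated by the degrees at most $l$ is a finite-dimensional Hopf algebra.

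*The rank on $H$.* Let $H^+$ be the augmentation ideal. Choose homogeneous $x_1,\dots,x_N$ lifting a basis of $H^+/(H^+)^2$. They generate $H$, and we claim that
$$H\cong\Bbbk[x_1,\dots,x_N]/(x_i^p).$$
Let $\xi_i$ be the dual functionals, vanishing on $\Bbbk+(H^+)^2$. The maps $D_i=(\mathrm{id}\otimes\xi_i)\Delta$ are derivations with $D_ix_j\equiv\delta_{ij}\pmod{H^+}$. Given a nontrivial relation with all exponents less than $p$, choose a term $cx^b$ of least total degree. Applying $\prod D_i^{b_i}$ and reducing modulo $H^+$ gives $c\prod b_i!=0$, a contradiction. This proves the claim.

The element $\tau$ is a nonzero polynomial of degree at most $l$ in the $x_i$. So (R3) gives $\rho(\tau;H)\ge\delta_p(l)$.

*Tensor powers.* For any $H$-module $N'$, the module $H\otimes N'$, with action through $\Delta$, is free. To see this, note that $a\otimes b\mapsto\Delta(a)(1\otimes b)$ is an automorphism of $H\otimes H$, with inverse given by the antipode, and tensor it with $N'$ over the second factor. Likewise $N'\otimes H$ is free.

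Choose $L_0$ at least the top degree of $H$. Then $H$ embeds as a submodule of $N_0=A^{\otimes L_0}$. By (8), $A^{\otimes jL_0}=N_0^{\otimes j}$ as $H$-modules. In the filtration induced by $H\subseteq N_0$, every factor except possibly $(N_0/H)^{\otimes j}$ is free. By (R1),
$$\rho(\tau^{[jL_0]})\ge\delta_p(l)\Big(1-\Big(1-\frac{\dim H}{\dim N_0}\Big)^j\Big).$$
Let $j\to\infty$. ∎

### 6.2 The reduction

Suppose that Proposition 6 fails for some $p,r,\eta$.

**Step 1: an infinite counterexample.** For a formal multilinear form in countably many variables, define $\rho$ as the supremum over its restrictions to finitely many variables. By (R1) this is an increasing limit. Lemma 5 extends to such forms, with countably many finite blocks, by monotone convergence.

For each $K$ there is a counterexample in variables $w_{t,i}$ ($t\le K$, $i\le r$) containing all the monomials $w_{t,1}\cdots w_{t,r}$, since other variables can be set to zero. Take a nonprincipal ultraproduct of the fields and coefficients. Upper bounds on rank are preserved, since they say that certain minors vanish.

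We obtain a form $P$ of degree $r$, over a field $\Bbbk$ of characteristic $p$, which contains $w_{t,1}\cdots w_{t,r}$ for all $t\in\mathbb N$ and satisfies
$$\rho(P)\le\delta_p(r)-\eta.$$
Extending scalars, we may assume that $\Bbbk$ is uncountable.

**Step 2: regularising the support.** For nonempty sets $\nu_1,\dots,\nu_l\subseteq\{1,\dots,r\}$ with $l\le r$, and indices $t_1<\dots<t_l$, consider the monomial $\prod_j\prod_{i\in\nu_j}w_{t_j,i}$. By Ramsey's theorem, after restricting to infinitely many $t$ and renumbering, whether it occurs in $P$ depends only on $(\nu_1,\dots,\nu_l)$.

Choose an occurring sequence $(\nu_1,\dots,\nu_l)$ of greatest length, so that $1\le l\le r$. Apply Lemma 5 with $l$ in place of $r$, and with $\mu_t=\prod_{i\in\nu_j}w_{t,i}$ for $t\equiv j\pmod l$.

Almost surely, the random set $Z$ meets each residue class modulo $l$ infinitely often. Fix such a $Z$ for which the resulting form has normalised rank at most $\rho(P)$. Restrict to a subsequence of $Z$ running cyclically through the residues, and renumber. We obtain
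$$Q=\sum_{t_1<\dots<t_l}c(t_1,\dots,t_l)\,w_{t_1}\cdots w_{t_l},\qquad\rho(Q)\le\delta_p(r)-\eta,\tag{9}$$
where $c(t_1,\dots,t_l)\ne0$ whenever $t_j\equiv j\pmod l$ for all $j$.

**Step 3: a nonzero limit tensor.** We imitate the ultrafilter proof of Ramsey's theorem, with linear functionals in place of ultrafilters.

Over an uncountable field, any countable set of nonzero vectors admits a linear functional vanishing on none of them. Indeed, send the $i$-th vector of a basis of their span to $\xi^i$. Only countably many values of $\xi$ fail.

Apply this to $\Bbbk^{\mathbb N}$ modulo the finitely supported sequences, extending sequences by zero where they are undefined. We get a functional $\Lambda_l$ that is nonzero on $c(t_1,\dots,t_{l-1},\cdot)$ for every increasing tuple with $t_j\equiv j\pmod l$. Its values form an array in $l-1$ arguments with the same nonvanishing property. Repeating gives functionals $\Lambda_{l-1},\dots,\Lambda_1$ such that applying $\Lambda_l,\dots,\Lambda_1$ successively to $c$ yields a nonzero scalar.

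Let $U\subseteq\Bbbk^l$ be the image of $\Lambda=(\Lambda_1,\dots,\Lambda_l)$. Put $c_l=c$ and
$$c_{i-1}(t_1,\dots,t_{i-1})=(\Lambda\otimes\mathrm{id})\big(c_i(t_1,\dots,t_{i-1},\cdot)\big)\in U^{\otimes(l-i+1)}.$$
Then $\tau=c_0\in U^{\otimes l}$ is nonzero, since its $(1,\dots,l)$ coordinate is the scalar just obtained.

**Step 4: $\rho(Q)\ge\rho(\tau^{[L]})$ for every $L$.** Let $E\subset\Bbbk^{\mathbb N}$ be finite-dimensional with $\Lambda(E)=U$. Beyond any given index there is a set $J$ with $|J|\le\dim E$, together with vectors $u_t\in U$, such that
$$\Lambda(x)=\sum_{t\in J}x(t)u_t\qquad(x\in E).\tag{10}$$
To see this, choose $J$ so that the evaluations at $J$ form a basis for the span in $E^*$ of all evaluations beyond the given index. An element of $E$ vanishing on $J$ is finitely supported, so $\Lambda$ kills it. This gives (10).

The $u_t$ span $U$. Hence $w_t\mapsto u_t$ makes $A=\Bbbk\oplus U$ a quotient of $W_J=\Bbbk[w_t:t\in J]/(w_t^2)$.

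Fix $L$ and $0<\gamma<1$. We construct finite sets $I_1<\dots<I_L$ in turn. Let $E_b$ be a finite-dimensional space with $\Lambda(E_b)=U$ that contains the coordinate sequences of all $c_i(t_1,\dots,t_{i-1},\cdot)$, where $1\le i\le l$ and $t_1<\dots<t_{i-1}$ lie in $I_1\cup\dots\cup I_{b-1}$. Let $I_b$ be a union of $N_b$ disjoint sets $J$ beyond $I_{b-1}$, each satisfying (10) for $E_b$. Choose $N_b$ so large that
$$(1-2^{-\dim E_b})^{N_b}\le\gamma.$$

Call a $W_{I_b}$-module *good* if it is $A$, with $w_t$ acting as $u_t$ for $t$ in one of these sets $J$, and as zero for the other $t$. Filter each $W_J$ with one factor $A$ and all other factors trivial, and take the product filtration of $W_{I_b}$. A factor containing at least one copy of $A$ can be filtered by good modules: keep one copy and filter the others by trivial modules. So $W_{I_b}$ has a filtration whose random factor is good with probability at least $1-\gamma$.

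Restrict $Q$ to $I_1\cup\dots\cup I_L$. Consider its action on a tensor product of $L$ good modules, with sets $J_1,\dots,J_L$. A monomial with two variables in the same $I_b$ acts as zero. In positions $b_1<\dots<b_l$, the remaining monomials contribute
$$\sum_{t_1\in J_{b_1},\dots,t_l\in J_{b_l}}c(t_1,\dots,t_l)\,u_{t_1}\otimes\dots\otimes u_{t_l}=\tau.$$
The equality follows by applying (10) to $t_l$, then to $t_{l-1}$, and so on. Thus $Q$ acts as $\tau^{[L]}$. By (R1),
$$\rho(Q)\ge(1-\gamma)^L\rho(\tau^{[L]}).$$
Letting $\gamma\to0$ proves the claim of this step.

Lemma 7 now gives $\rho(Q)\ge\delta_p(l)\ge\delta_p(r)$, contradicting (9). This proves Proposition 6 and completes the proof of Theorem 3. ∎
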